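\documentclass{amsart}
\usepackage{amssymb}
\usepackage{latexsym}


\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\SL}{{\mathrm{SL}}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}
\newtheorem{coro}{Corollary}

\begin{document}
\title[Lyapunov Exponents via Bessel's Inequality]{Positivity of the Lyapunov
Exponent for the Doubling Map via Bessel's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Damanik and Killip that
Schr\"odinger operators with potentials $\lambda f(2^n\theta)$, where $f$ is
bounded, measurable, and non-constant, have positive Lyapunov exponent at
almost every energy and, almost surely, no absolutely continuous spectrum.
Kotani theory is not used. Instead, Bessel's inequality bounds the exponent
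from below by Fourier coefficients of finite continued fractions, and these
are bounded analytic functions of the energy. The proof also shows that the
logarithm of the exponent is locally integrable.
\end{abstract}
\maketitle

Let $\T = \R/\Z$, let $f : \T \to \R$ be bounded and measurable, and let
$\lambda > 0$. Each $\theta \in \T$ determines a potential
$V_n(\theta) = \lambda f(2^n\theta)$ and an operator
$$
[H_\theta \phi](n) = \phi(n+1) + \phi(n-1) + V_n(\theta) \phi(n),
\qquad \phi(0) = 0,
$$
in $\ell^2(\{1,2,\ldots\})$. Its transfer matrices at the energy $E \in \R$ are
$$
M(n,E,\theta) = A_n(E,\theta) \cdots A_1(E,\theta), \qquad
A_j(E,\theta) = \begin{pmatrix} E - V_j(\theta) & -1 \\ 1 & 0 \end{pmatrix},
$$
and the Lyapunov exponent is
\begin{equation}\label{gamma}
\gamma(E) = \lim_{n \to \infty} \frac1n \int_\T \log \| M(n,E,\theta) \| \, d\theta .
\end{equation}
By the Furstenberg--Kesten theorem \cite{fk} and the ergodicity of
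$\theta \mapsto 2\theta$, this limit exists and, for each $E$, we have
$\frac1n \log \|M(n,E,\theta)\| \to \gamma(E)$ for almost every $\theta$.
Note that $0 \le \gamma(E) \le \log(1 + |E| + \lambda \sup |f|)$.

For regular $f$, a good deal is known about this model. At small coupling,
Chulaevsky and Spencer \cite{cs} found the asymptotics of $\gamma$, and Bourgain
and Schlag \cite{bs} proved localization. At large coupling, Zhang \cite{z}
obtained uniform positivity for a class of monotone $f$. For non-constant
H\"older continuous $f$ and any coupling, Avila, Damanik, and Zhang \cite{adz}
showed that the zeros of $\gamma$ form a discrete set.

Without any regularity assumption, Damanik and Killip \cite{dk} proved that
$\gamma$ is positive almost everywhere and that absolutely continuous spectrum
is almost surely absent. They extend the potential to the whole line and apply
Kotani's theorem on non-deterministic potentials \cite{k,s}. That theorem
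carries the weight of the argument. Its proof involves the boundary values of
the two Weyl functions, the Thouless formula, the boundary behavior of the
derivative of $\gamma$, the reflectionless identity, and inverse spectral
theory; see the survey \cite{d}. The purpose of this note is to give a direct
proof, which needs none of these and yields the slightly stronger statement
\eqref{logint}.

\begin{theorem}\label{main}
Let $\lambda > 0$, and let $f$ be bounded, measurable, and non-constant. Then
\begin{equation}\label{logint}
\int_\R \frac{\log \gamma(E)}{1+E^2} \, dE > -\infty .
\end{equation}
In particular, $\gamma(E) > 0$ for Lebesgue almost every $E$. Moreover, for
almost every $\theta$, the operator $H_\theta$ has no absolutely continuous
spectrum.
\end{theorem}

\noindent\textit{Remark.} Changing $f$ on a null set does not affect $\gamma$.
Thus ``non-constant'' must be understood, here as in \cite{dk}, to mean that $f$
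is not almost everywhere equal to a constant.

\medskip

Applying Chebyshev's inequality to the negative part of $\log \gamma$, we can
also estimate the set where the exponent is small.

\begin{coro}
Under the hypotheses of Theorem~\ref{main}, for each bounded interval $I$ there
is a constant $C$ such that, for $0 < \varepsilon < 1$, the set
$\{E \in I : \gamma(E) \le \varepsilon\}$ has measure at most
$C/\log(1/\varepsilon)$.
\end{coro}

The idea of the proof is to bound $2\log\|M(n,E,\theta)\|$ from below by the
squared length of a vector in $\ell^2$. We expand this vector in a Fourier
series in $\theta$ and group the frequencies by the power of $2$ that divides
them. Each of $n$ groups contributes at least $|g_j(E)|^2$, where $g_j$ is
analytic and bounded by one in the upper half-plane. Far up the imaginary axis,
$g_j$ is essentially a multiple of a Fourier coefficient of $f$, so it cannot be
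very small on a large set of real energies.

The ingredients have the following sources. The embedding of the hyperbolic
plane into Hilbert space used below is classical; see Faraut and Harzallah
\cite{fh}. Combining equivariant embeddings with orthogonality of martingale
differences is a known way of estimating the speed of random walks on groups
\cite{eo,lp,np}. The resulting inequality \eqref{key} may be viewed as a
Hilbert space counterpart of the entropy bound behind Ledrappier's positivity
criterion \cite{l}. Subharmonicity has been used to bound Lyapunov exponents
from below since Herman \cite{h}, and uniqueness of boundary values also enters
Kotani's argument. The passage from positivity of $\gamma$ to the spectral
statement is the Ishii--Pastur theorem, for which we include a short proof in
the manner of Last and Simon \cite{ls}. I have not found \eqref{key} or
\eqref{logint} in the literature.

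\begin{proof}[Proof of Theorem~\ref{main}]
Write $\hat f(m) = \int_\T f(\theta) e^{-2\pi i m\theta} \, d\theta$. In proving
\eqref{logint}, we may assume that
$$
\hat f(k) \neq 0 \quad \text{for some odd } k,
$$
and we fix such a $k$. Indeed, since $f$ is non-constant, there is a largest
$r \ge 0$ such that $\hat f$ is supported in $2^r\Z$. Then
$f(\theta) = \tilde f(2^r\theta)$ almost everywhere, where $\tilde f$ is real,
bounded, and has a non-zero Fourier coefficient of odd index. As
$\theta \mapsto 2^r\theta$ preserves Lebesgue measure, $f$ and $\tilde f$ give
the same $\gamma$.

\smallskip

The first step is to embed the upper half-plane $\C_+$ into $\ell^2$. For
$x \in \C_+$, set
$$
\zeta(x) = \frac{x-i}{x+i}, \qquad
\Phi(x) = \Big( \zeta(x), \frac{\zeta(x)^2}{\sqrt2},
\frac{\zeta(x)^3}{\sqrt3}, \ldots \Big).
$$
Since $|\zeta(x)| < 1$, the power series of the logarithm gives
$$
\re \langle \Phi(x), \Phi(y) \rangle
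= -\log \big| 1 - \zeta(x) \overline{\zeta(y)} \big|
= -\log \frac{2\,|x - \bar y|}{|x+i| \, |y+i|},
$$
and hence
\begin{equation}\label{dist}
\| \Phi(x) - \Phi(y) \|^2 = \log \frac{|x - \bar y|^2}{4 \im x \, \im y}.
\end{equation}
Let $B = \left(\begin{smallmatrix} a & b \\ c & d \end{smallmatrix}\right)
\in \SL(2,\R)$ act on $\C_+$ by $Bx = (ax+b)/(cx+d)$. The right-hand side of
\eqref{dist} is invariant under this action, because
$Bx - \overline{By} = (x - \bar y)/[(cx+d)(c\bar y+d)]$. Now, for finitely many
real numbers $t_l$ with sum zero and vectors $u_l \in \ell^2$, we have
$\| \sum t_l u_l \|^2 = -\frac12 \sum_{l,l'} t_l t_{l'} \|u_l - u_{l'}\|^2$.
Therefore, for any $y_l \in \C_+$,
\begin{equation}\label{inv}
\Big\| \sum_l t_l \, \Phi(By_l) \Big\| = \Big\| \sum_l t_l \, \Phi(y_l) \Big\|
\qquad \text{if } \sum_l t_l = 0 .
\end{equation}
Also, since $\Phi(i) = 0$, formula \eqref{dist} yields
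\begin{equation}\label{norm}
\| \Phi(Bi) \|^2 = \log \frac{a^2+b^2+c^2+d^2+2}{4}
= 2 \log \frac{\|B\| + \|B\|^{-1}}{2} \le 2 \log \|B\| .
\end{equation}

\smallskip

The second step is the main inequality. For $\im z \ge 0$, define
$$
x_0(z,\theta) = i, \qquad
x_j(z,\theta) = z - V_j(\theta) - \frac{1}{x_{j-1}(z,\theta)} .
$$
By induction, $\im x_j(z,\theta) > \im z$ for $j \ge 1$. Consequently, the
functions
$$
g_j(z) = \int_\T \zeta(x_j(z,\theta)) \, e^{-2\pi i k 2^j \theta} \, d\theta
$$
are analytic in $\C_+$, continuous up to $\R$, and bounded by one. We claim
that, for all $E \in \R$ and $n \ge 1$,
\begin{equation}\label{key}
\sum_{j=1}^n |g_j(E)|^2 \le 2 \int_\T \log \| M(n,E,\theta) \| \, d\theta .
\end{equation}

Fix $E$ and drop it from the notation. Then
$x_j(\theta) = A_j(\theta) \cdots A_1(\theta) \, i$, and by \eqref{norm},
$X_j(\theta) = \Phi(x_j(\theta))$ belongs to $L^2(\T;\ell^2)$. In this space,
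let $P_j$ be the orthogonal projection onto the frequencies that are odd
multiples of $2^j$. These projections are mutually orthogonal and, as one checks
on exponentials,
$$
[P_j X](\theta) = 2^{-j-1} \sum_{l=0}^{2^{j+1}-1} (-1)^l X(\theta_l),
\qquad \theta_l = \theta + l \, 2^{-j-1} .
$$
Let $1 \le j \le n$. For $m > j$, we have $2^m\theta_l = 2^m\theta$ in $\T$, and
so $A_m(\theta_l) = A_m(\theta)$. Thus $x_n(\theta_l) = B x_j(\theta_l)$, where
the matrix $B = A_n(\theta) \cdots A_{j+1}(\theta)$ (the identity if $j = n$)
does not depend on $l$. By \eqref{inv},
$$
\| [P_j X_n](\theta) \| = \| [P_j X_j](\theta) \| \quad \text{for every } \theta .
$$
Since $k$ is odd, $g_j(E)$ is one of the Fourier coefficients of the first
component of $P_j X_j$. Hence, by Bessel's inequality,
$$
\sum_{j=1}^n |g_j(E)|^2 \le \sum_{j=1}^n \| P_j X_j \|_{L^2}^2
= \sum_{j=1}^n \| P_j X_n \|_{L^2}^2 \le \| X_n \|_{L^2}^2 ,
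$$
and \eqref{key} follows from \eqref{norm}.

\smallskip

The third step is to evaluate $g_j$ at $z = iR$ with $R$ large. For $j \ge 2$,
we have $|x_{j-1}| \ge R$, so that $x_j + i = i(R+1) - V_j + O(R^{-1})$ and
$$
\zeta(x_j) = 1 - \frac{2i}{x_j + i}
= 1 - \frac{2}{R+1} + \frac{2i V_j(\theta)}{(R+1)^2} + O(R^{-3}),
$$
uniformly in $\theta$ and $j \ge 2$. Taking the Fourier coefficient of index
$k2^j$, we obtain
$$
g_j(iR) = \frac{2i \lambda \hat f(k)}{(R+1)^2} + O(R^{-3}),
$$
again uniformly in $j \ge 2$. Fix $R$ so large that the error term has modulus
at most $\kappa = \lambda |\hat f(k)| (R+1)^{-2} > 0$. Then the averages
$G_n = \frac{1}{n-1} \sum_{j=2}^n g_j$, $n \ge 2$, obey
$$
|G_n| \le 1, \qquad |G_n(iR)| \ge \kappa, \qquad
\limsup_{n \to \infty} |G_n(E)|^2 \le 2\gamma(E) \quad \text{for } E \in \R ,
$$
the last by Cauchy--Schwarz, \eqref{key}, and \eqref{gamma}. Let
$d\nu(E) = \frac{R \, dE}{\pi(R^2+E^2)}$ be the Poisson measure of the point
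$iR$. As $\log|G_n|$ is subharmonic and bounded above, we have
$\log |G_n(iR)| \le \int \log |G_n| \, d\nu$. Fatou's lemma, applied to the
non-negative functions $-\log|G_n|^2$, now gives
$$
\log \kappa^2 \le \limsup_{n \to \infty} \int_\R \log |G_n(E)|^2 \, d\nu(E)
\le \int_\R \log (2\gamma(E)) \, d\nu(E) .
$$
The positive part of $\log\gamma$ is $\nu$-integrable, and the density of $\nu$
is comparable to $(1+E^2)^{-1}$. This proves \eqref{logint}.

\smallskip

It remains to exclude absolutely continuous spectrum; here we return to the
original $f$. Let $\mu_\theta$ be the spectral measure of $H_\theta$ and the
cyclic vector $\delta_1$. Define polynomials $p_n(E,\theta)$ by $p_0 = 0$,
$p_1 = 1$, and $p_{n+1} = (E - V_n(\theta)) p_n - p_{n-1}$. Then
$$
M(n,E,\theta) = \begin{pmatrix} p_{n+1}(E,\theta) & -p_n(E,2\theta) \\
p_n(E,\theta) & -p_{n-1}(E,2\theta) \end{pmatrix}.
$$
Since $p_n(H_\theta,\theta)\delta_1 = \delta_n$, we have
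$\int \sum_n n^{-2} p_n(E,\theta)^2 \, d\mu_\theta(E) < \infty$. Thus
$p_n(E,\theta) = O(n)$ for $\mu_\theta$-almost every $E$. Next, $H_\theta$ is a
rank-two perturbation of $V_1(\theta) \oplus H_{2\theta}$. By the
Kato--Rosenblum theorem \cite{rs}, self-adjoint operators that differ by a trace
class operator have unitarily equivalent absolutely continuous parts. Hence
$\mu_\theta^{\rm ac}$ and $\mu_{2\theta}^{\rm ac}$ have the same null sets, and
so $\|M(n,E,\theta)\| = O(n)$ for $\mu_\theta^{\rm ac}$-almost every $E$.

On the other hand, \eqref{logint} and Fubini's theorem show that, for almost
every $\theta$, the norm $\|M(n,E,\theta)\|$ grows exponentially for Lebesgue
almost every $E$. For these $\theta$, we must have $\mu_\theta^{\rm ac} = 0$.
\end{proof}

\noindent\textit{Remark.} The same proof applies to $\theta \mapsto q\theta$ for
any integer $q \ge 2$, a case also noted in \cite{dk}. One takes $k$ not
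divisible by $q$, and lets $[P_jX](\theta)$ be the average of $X$ over
$\theta + q^{-j}\Z$ minus its average over $\theta + q^{-j-1}\Z$. The weights
are again real with sum zero, so \eqref{inv} applies.

\end{document}
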